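# One-way EPR steering that withstands all measurements in an electro-optomechanical system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a mechanical resonator coupled to a two-tone-driven optical cavity and to an LC circuit. Its steady state is known to show one-way Einstein-Podolsky-Rosen (EPR) steering when both parties are restricted to Gaussian measurements. We remove this restriction by adding intermittent classical noise to the optical mode. Homodyne detection of the resonator then still violates Reid's criterion, while no set of optical measurements can steer the resonator. For weak driving, the fraction of time during which the noise is on can be smaller than any power of the drive strength, so the forward steering is asymptotically unchanged. We also give an explicit operating point at 15 mK. The resulting states exhibit the EPR paradox for quadratures and violate no Bell inequality.

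## I. INTRODUCTION

EPR steering is the ability of one party to prepare conditional states of another that no local hidden state (LHS) model explains [1]. For bosonic modes it is usually detected by Reid's criterion [2,3], or by the related Gaussian steering measure [4]. These tests can succeed in one direction and fail in the other [5]. Zeng, Liu and Guo [6] found this behavior in an electro-optomechanical system, which at other drive strengths also squeezes the microwave and mechanical modes. They called it perfect one-way steering. Later work on optomechanical and hybrid systems uses the same Gaussian tests [7].

However, a vanishing Gaussian measure excludes only Gaussian measurements. Non-Gaussian measurements can turn Gaussian one-way steering into two-way steering [8,9], and under pure loss steering survives at every nonzero transmissivity [10]. One-way steering against all positive operator-valued measures (POVMs) has been established for finite-dimensional states [8,11–13], and lossy, noisy qubit channels continue to be studied [14]. For bosonic channels, known compatibility results restrict either the type of measurements [15,16] or their number [10,17]. The phase-space criterion of Ref. [16] covers all measurements once the channel destroys entanglement, and then steering is lost in both directions.

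Here we prove that the system of Ref. [6], with one added noise drive, can satisfy Reid's criterion from the resonator to the cavity and have an LHS model for all POVMs in the reverse direction. To our knowledge, no state was previously shown to have both properties. The Fock space is not truncated. We start from a finite-dimensional model that uses the spherical caps and fallback outcomes of Refs. [13,18]. The new step is to average this model over phase space, so that it reproduces the bosonic channel up to a remainder that the noise makes classical.

Section II presents the model and reduces its steady state to a bosonic channel. Section III constructs the LHS model. Section IV applies it to the steady state, and Sec. V concludes.

## II. THE MODEL AND THE QUANTUM LANGEVIN EQUATIONS

Let $a$, $b$ and $c$ be the fluctuation operators of the optical, mechanical and microwave modes. We use the linearized rotating-wave equations of Ref. [6], with two additional classical forces:

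$$
\begin{aligned}
\dot a&=-\kappa_a a-iG_+b^\dagger-iG_-b+\sqrt{2\kappa_a}\,a^{\rm in}+F_a,\\
\dot b&=-\gamma b-iG_+a^\dagger-iG_-a-iG_cc+\sqrt{2\gamma}\,b^{\rm in}+F_b,\\
\dot c&=-\kappa_c c-iG_cb+\sqrt{2\kappa_c}\,c^{\rm in}.
\end{aligned}\tag{1}
$$

The optical bath is in vacuum. The mechanical and microwave baths have occupations $N>0$ and $N_c\le N$. Without the forces, the optical-mechanical steady state $\rho_0$ is Gaussian.

We choose $F_a=\dot\beta+\kappa_a\beta$ and $F_b=iG_+\beta^*+iG_-\beta$. Substitution in Eq. (1) shows that their only effect is the displacement $a\to a+\beta(t)$. Let $\beta$ be a stationary random signal that is zero with probability $1-w$ and has a centered Gaussian distribution with probability $w$. For example, it can be held constant and redrawn at random times. As with a thermal bath, neither party has a record of it. The steady state becomes

$$
\rho_w=(1-w)\rho_0+w(\mathcal N\otimes{\rm id})(\rho_0),\tag{2}
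$$

where $\mathcal N$ is the Gaussian random displacement. We call $w$ the duty cycle of the noise.

We normalize covariance matrices so that the vacuum gives the identity, and write $V_a$, $V_b$ and $C$ for the optical, mechanical and cross blocks. The measure used in Ref. [6] is

$$
ST_{ba}=\max\{0,-\ln E\},\qquad E=\sqrt{\det(V_a-CV_b^{-1}C^T)}.\tag{3}
$$

In standard form, $E^2$ is Reid's product of linearly inferred variances. Hence, for Gaussian and non-Gaussian states alike, $E<1$ proves that two homodyne measurements on $b$ steer $a$ [2,3].

Following the state-channel approach of Ref. [19], we associate with $\rho_0$ the quantities

$$
\tau=\frac{-\det C}{\det V_b-1},\qquad
Y=V_a-\frac{\det V_b}{\det V_b-1}\,CV_b^{-1}C^T,\qquad y=\sqrt{\det Y}.\tag{4}
$$

Bring $V_b$ to the form $v\mathbb 1$, with $v>1$. Then $\rho_0$ is obtained by sending half of a two-mode squeezed vacuum of local variance $v$ through the Gaussian channel $V\mapsto XVX^T+Y$. Here $X=C\sigma_z/\sqrt{v^2-1}$ and $\det X=\tau$. The uncertainty principle gives $y\ge|1-\tau|$.

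For $0<\tau<1$ we can write $Y=ySS^T$ and $X=\sqrt\tau SS'$ with $S$ and $S'$ symplectic. Up to unitaries, the channel is therefore an attenuator of transmissivity $\tau$. We define its excess noise $\nu\ge0$ by

$$
y=1-\tau+2\nu\tau .
$$

The attenuator breaks entanglement for $\nu\ge1$, whereas $E<1$ requires $\nu<1/2$.

Let $\mathcal N$ add $2\bar n\,Y/y$ to $V_a$. When $Y\propto\mathbb 1$, this means $\langle|\beta|^2\rangle=\bar n$ during a burst. Up to a unitary on $a$, we then have $\rho_w=(\Lambda\otimes{\rm id})(\psi)$ for a pure state $\psi$. The channel $\Lambda$ acts on displacement operators as

$$
\Lambda^\dagger(D(\xi))=f(x)\,e^{-(1+\tau)x/2}D(\sqrt\tau\xi),\qquad
f(x)=e^{px}\left(1-w+we^{-\bar nx}\right),\tag{5}
$$

where $x=|\xi|^2$ and $p=(1-\nu)\tau$.

## III. LOCAL HIDDEN STATES FOR ARBITRARY OPTICAL MEASUREMENTS

Call a linear map $\Phi$ *simulable* if there is one positive operator measure $G$ such that, for every POVM $\{M_k\}$,

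$$
\Phi(M_k)=\int P(k|\lambda)\,G(d\lambda)
$$

with some conditional probabilities $P$. Sums and positive multiples of simulable maps are simulable, and so is $B\Phi(\cdot)B^\dagger$ for any $B$.

If $\Lambda^\dagger$ is simulable, the operators ${\rm Tr}_1[(G(d\lambda)\otimes\mathbb 1)\psi]$ are hidden states that reproduce every optical measurement on $\rho_w$. It is therefore enough to prove simulability. We write sums over outcomes. For continuous outcomes they become integrals, because a POVM compressed to a finite-dimensional space has a density with respect to its trace.

### A. Finite-dimensional models

**Lemma 1.** Let $\Phi$ be a unital map on a finite-dimensional space, $G$ a POVM and $\sigma$ a state. Suppose that, for every vector $v$,

$$
\Phi(|v\rangle\langle v|)=u_v\mathbb 1+\int h_v(\lambda)G(d\lambda),\qquad u_v\ge0,\quad 0\le h_v\le\langle v|\sigma|v\rangle .
$$

Then $\Phi$ is simulable.

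*Proof.* Refine the POVM into rank-one elements $|v_k\rangle\langle v_k|$, and put $h=\sum_kh_{v_k}$ and $u=\sum_ku_{v_k}$. Then $h\le1$, and unitality gives $\int(1-h)G=u\mathbb 1$. The probabilities

$$
P(k|\lambda)=h_{v_k}+\frac{u_{v_k}}{u}(1-h)
$$

reproduce $\Phi(|v_k\rangle\langle v_k|)$. If $u=0$, then $h=1$ almost everywhere and the last term is omitted. ∎

We use the uniform POVM $G(dz)=d\,|z\rangle\langle z|\,dz$ on the unit vectors of $\mathbb C^d$. Its integral over a cap is [13]

$$
\int_{|\langle e|z\rangle|^2\ge t}G(dz)=(1-t)^{d-1}\big[(1-t)\mathbb 1+td\,|e\rangle\langle e|\big].\tag{6}
$$

Suppose that $R>0$ has eigenvalues $r_j\in[r,Lr]$ and eigenvectors $e_j$. Take $t=L/(L+1)$, and give the cap around $e_j$ the weight $(r_j-r)/[td(1-t)^{d-1}]$. The weighted caps integrate to $R-r\mathbb 1$ plus $\sum_j(r_j-r)/(dL)\le r$ times the identity. Thus

$$
R=u\mathbb 1+\int h\,G,\qquad u\ge0,\quad 0\le h\le2(L+1)^{d-1}\|R\|.\tag{7}
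$$

**Lemma 2.** Let $\Phi$ act on the first $d\ge2$ Fock states. Suppose that $\delta\,({\rm Tr}M)\mathbb 1\le\Phi(M)\le\delta^{-1}({\rm Tr}M)\mathbb 1$ for all $M\ge0$, where $0<\delta\le1/2$. Put $T=\tau^{a^\dagger a/2}$. Then $\Phi_\tau(M)=\Phi(TMT)$ is simulable for all $\tau$ below a positive threshold that depends only on $d$ and $\delta$.

*Proof.* Let $B=\Phi_\tau(\mathbb 1)\ge\delta\mathbb 1$. For a unit vector $v$, put

$$
R=B^{-1/2}\Phi_\tau(|v\rangle\langle v|)B^{-1/2},\qquad x_0=|\langle0|v\rangle|^2 .
$$

The condition number of $R$ is at most $L=\delta^{-4}$. The operator $T|v\rangle\langle v|T-x_0T^2$ has trace norm at most $(d+2)\sqrt\tau$. Therefore

$$
\|R-x_0\mathbb 1\|\le\Delta:=(d+2)\sqrt\tau/\delta^2 .
$$

If $x_0\ge2\Delta$, the spectrum of $R-(x_0-2\Delta)\mathbb 1$ lies in $[\Delta,3\Delta]$. Otherwise $\|R\|\le3\Delta$. In either case Eq. (7) represents $R$ with $h\le6(L+1)^{d-1}\Delta$. This is below $1/d$ for small $\tau$, so Lemma 1 applies with $\sigma=\mathbb 1/d$. ∎

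### B. Averaging over phase space

Let $\Phi$ be a positive, phase-covariant map on the first $d$ Fock states, whose projector is $\Pi$. Define a map on the whole Fock space by

$$
\mathcal T_\Phi(M)=\int\frac{d^2\alpha}{\pi}\,D(\alpha)\,\Phi\!\left(\Pi D(\sqrt\tau\alpha)^\dagger MD(\sqrt\tau\alpha)\Pi\right)D(\alpha)^\dagger .\tag{8}
$$

For each $\alpha$, the argument of $\Phi$ turns a POVM into a POVM on the subspace. If $\Phi$ is simulable with measure $G$, then $\mathcal T_\Phi$ is simulable with measure $D(\alpha)G(d\lambda)D(\alpha)^\dagger d^2\alpha/\pi$.

We evaluate Eq. (8) on displacement operators using

$$
D(\alpha)^\dagger D(\xi)D(\alpha)=e^{\xi\alpha^*-\xi^*\alpha}D(\xi),\qquad
\int\frac{d^2\alpha}{\pi}D(\alpha)ZD(\alpha)^\dagger=({\rm Tr}Z)\mathbb 1 .
$$

The result has the form of Eq. (5), with $f$ replaced by

$$
f_\Phi(x)={\rm Tr}\big[\Phi(\Pi\tilde D(\xi)\Pi)\,\tilde D(-\sqrt\tau\xi)\big],\qquad \tilde D(\xi)=e^{\xi a^\dagger}e^{-\xi^*a}.\tag{9}
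$$

For $\Phi(M)=\langle m|M|m\rangle\,|0\rangle\langle0|$, this function is the Laguerre polynomial $L_m(x)$. The corresponding channel is heterodyne detection followed by preparation of a displaced Fock state, so it is simulable with the heterodyne POVM.

**Lemma 3.** Suppose that $f=f_\Phi+\sum_{m\ge0}\omega_mL_m$, with $\Phi$ simulable and every $\omega_m\ge0$. Then $\Lambda^\dagger$ is simulable.

*Proof.* Setting $x=0$ shows that $\sum_m\omega_m<\infty$. The series therefore describes heterodyne detection followed by preparation of the displaced positive operator $\sum_m\omega_m|m\rangle\langle m|$. The sum of this map and $\mathcal T_\Phi$ is simulable, and it agrees with $\Lambda^\dagger$ on all displacement operators. Both maps are normal, so they are equal. ∎

We will use the standard expansions

$$
e^{-qx}=\sum_{m\ge0}\frac{q^m}{(1+q)^{m+1}}L_m(x)\quad\left(q>-\tfrac12\right),\qquad
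x^k=k!\sum_{m=0}^k(-1)^m\binom kmL_m(x).\tag{10}
$$

For $0<p<1/2$, the factor $e^{px}$ in Eq. (5) has negative Laguerre coefficients at every odd order. We will account for the low orders with $f_\Phi$, and let the noise compensate for the rest.

### C. A vanishing duty cycle is sufficient

**Theorem 1.** For every $\nu_0>0$ and integer $K\ge1$ there is a $\tau_0>0$ with the following property. Let $\rho_0$ be any two-mode Gaussian state with $0<\tau\le\tau_0$ and $\nu\ge\nu_0$. Take $\bar n=1$ and $\tau^K\le w\le1$. Then $\rho_w$ has an LHS model for all POVMs on mode $a$.

*Proof.* We may assume $\nu_0<1$, $\nu=\nu_0$ and $w=\tau^K$. Increasing $\nu$ adds Gaussian noise after the channel, which preserves simulability. Increasing $w$ mixes in the channel with $w=1$, whose Laguerre coefficients are positive.

On the first $K+1$ Fock states, take

$$
\Phi(M)=\sum_{i=0}^K\mu_i\,a^iMa^{\dagger i}+\delta\,({\rm Tr}M)\mathbb 1 .
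$$

Put $\eta=\sqrt\tau\xi$ and $s=|\eta|^2=\tau x$. Expanding the exponentials gives

$$
\langle m|T\tilde D(\xi)T|m'\rangle=\sum_{l\le\min(m,m')}\tau^l\,\frac{\sqrt{m!\,m'!}\;\eta^{m-l}(-\eta^*)^{m'-l}}{l!\,(m-l)!\,(m'-l)!}.
$$

By phase covariance, $f_{\Phi_\tau}$ is therefore a polynomial $g(s,\tau)$. It depends linearly on $\mu_0,\dots,\mu_K$ and $\delta$.

At $\tau=0$, the matrix above is that of $M_\eta=e^{\eta a^\dagger}|0\rangle\langle0|e^{-\eta^*a}$. This operator satisfies

$$
a^iM_\eta a^{\dagger i}=(-s)^iM_\eta,\qquad {\rm Tr}[M_\eta\tilde D(-\eta)]=e^{s}.
$$

Its $(m,m')$ entry contributes $O(s^{\max(m,m')})$ to the trace in Eq. (9). Hence compression by $\Pi$ leaves the orders up to $s^K$ unchanged, and for $\delta=0$,

$$
g(s,0)=e^s\sum_{i=0}^K\mu_i(-s)^i+O(s^{K+1}).
$$

Now require $g(s,\tau)$ to agree with $e^{(1-\nu_0)s}$ through order $s^K$. This is a linear system for the $\mu_i$. At $\tau=\delta=0$ it is triangular and invertible, with the strictly positive solution $\mu_i=\nu_0^i/i!$.

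By continuity, we can fix a small $\delta>0$ such that the solution is positive and bounded for all small $\tau$. After decreasing the constant in Lemma 2 if necessary, its hypothesis holds uniformly in $\tau$. Thus $\Phi_\tau$ is simulable for small $\tau$.

The remainder is

$$
e^{px}-f_{\Phi_\tau}(x)=\sum_{k>K}r_k(\tau x)^k,\qquad |r_k|\le A/k!,
$$

where $A$ is independent of $\tau$. Use Eq. (10) and $\binom km\le4^k3^{-m}$. For $\tau\le1/8$, the $m$th Laguerre coefficient of the remainder has modulus at most

$$
A\,3^{-m}\sum_{k>K}(4\tau)^k\le2A(4\tau)^{K+1}3^{-m}.
$$

The rearrangement is absolutely convergent because $|L_m(x)|\le e^{x/2}$.

The noise term in Eq. (5) is $we^{-qx}$, with $q=1-p\in[\tfrac12,1]$. Its $m$th coefficient is at least $\tfrac12w\,3^{-m}$. For $w=\tau^K$ and small $\tau$, this exceeds the preceding bound for every $m$. Therefore $f-(1-w)f_{\Phi_\tau}$ has nonnegative Laguerre coefficients, and Lemma 3 completes the proof. ∎

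## IV. STEADY-STATE ONE-WAY EPR STEERING

Let $n_a$, $n_b$ and $n_c$ be the mode occupations without the added noise, and write

$$
\langle ab\rangle=-iU,\quad\langle ac\rangle=-W,\quad\langle a^\dagger b\rangle=iU',\quad\langle a^\dagger c\rangle=W',\quad\langle b^\dagger c\rangle=-iJ .
$$

Equation (1) gives the stationary relations

$$
\begin{aligned}
\kappa_an_a&=G_+U+G_-U', & G_cJ&=\gamma(N-n_b)+G_+U=\kappa_c(n_c-N_c),\\
(\kappa_a+\gamma)U&=G_+(n_b+1+n_a)-G_cW, & (\kappa_a+\kappa_c)W&=G_+J+G_cU,\\
(\kappa_a+\gamma)U'&=G_-n_b-G_cW', & (\kappa_a+\kappa_c)W'&=G_-J+G_cU',\\
(\gamma+\kappa_c)J&=G_c(n_b-n_c)+G_+W .
\end{aligned}\tag{11}
$$

They are exact when $G_-=0$. When $G_\pm=O(\epsilon)$, the omitted terms are of relative order $\epsilon^2$.

### A. Weak two-tone driving

Scale both optical couplings by $\epsilon$, and keep the other parameters fixed. The system is stable at $\epsilon=0$, so its covariance matrix is analytic there. The symmetry $a\to-a$ makes $V_a$ and $V_b$ even in $\epsilon$, and $C$ odd.

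Let $n$ be the value of $n_b$ at $\epsilon=0$, and put $j=G_cJ/(\kappa_a+\kappa_c)$ at that point. Equation (11) gives $N_c\le n_c\le n\le N$ and $0\le j<n$. Define

$$
\Gamma=\kappa_a+\gamma+\frac{G_c^2}{\kappa_a+\kappa_c},\qquad
\theta_+=\frac{\kappa_a(n+1-j)}{\Gamma(n+1)},\qquad
\theta_-=\frac{\kappa_a(n-j)}{\Gamma n}.
$$

Both $\theta_\pm$ lie strictly between 0 and 1. To leading order,

$$
U=G_+(n+1)\theta_+/\kappa_a,\qquad U'=G_-n\,\theta_-/\kappa_a .
$$

We also have $\det C=-4(U^2-U'^2)$ and ${\rm Tr}\,CC^T=8(U^2+U'^2)$. Put $u_+=G_+^2(n+1)/\kappa_a^2$ and $u_-=G_-^2n/\kappa_a^2$. Equations (3) and (4) then give, up to $O(\epsilon^4)$,

$$
\tau=\frac{u_+\theta_+^2}{n}-\frac{u_-\theta_-^2}{n+1},\qquad
\nu\tau=u_+\theta_+(1-\theta_+)+u_-\theta_-(1-\theta_-),\tag{12}
$$

$$
1-E=2u_+\theta_+\!\left[\frac{2(n+1)\theta_+}{2n+1}-1\right]-2u_-\theta_-\!\left[1-\frac{2n\theta_-}{2n+1}\right].\tag{13}
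$$

For a fast optical cavity, $\theta_\pm\to1$, and Eq. (13) is positive when $G_+^2(n+1)>G_-^2n$.

**Theorem 2.** Suppose that the right side of Eq. (13) is positive, and let $K\ge2$. For all sufficiently small $\epsilon$, noise with $\bar n=1$ and $w=\tau^K$ gives a steady state with the following properties:

1. Homodyne measurements on the resonator steer the cavity, and $ST_{ba}(\rho_w)=ST_{ba}(\rho_0)-O(\epsilon^{2K})=\Theta(\epsilon^2)$.
2. No set of POVMs on the cavity steers the resonator.

*Proof.* Equation (4) gives $y\le E$, so $\tau\ge1-y\ge1-E$. Thus $\tau$ is positive and of exact order $\epsilon^2$. By Eq. (12), $\nu$ tends to a positive limit, and Theorem 1 gives property 2. The noise changes the covariance matrix only by adding $2wY/y$ to $V_a$, which gives property 1. ∎

The theorem holds at any temperature for which Eq. (13) is positive.

It also constrains the unmodified state of Ref. [6]. By Eq. (2) and the definition of steering robustness [20], the robustness of $\rho_0$ is at most $\tau^K/(1-\tau^K)$ for every set of optical measurements. Under the hypothesis of Theorem 2, any reverse steering in that state therefore vanishes faster than every power of the drive.

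### B. An explicit operating point

We take the rates of Ref. [6]: $\omega_m/2\pi=10$ MHz, $\kappa_a=0.08\omega_m$, $\kappa_c=0.005\omega_m$, and $\gamma=\omega_m/Q$ with $Q=5\times10^4$. In units of $\kappa_a$, these are $\kappa_c=1/16$ and $\gamma=1/4000$. We set $N=31$, which corresponds to 15.1 mK, and neglect $N_c<10^{-13}$.

Choose $G_-=0$ and $G_+=1/8$, and tune $G_c$ so that $n_b=N$. With $G_c^2=\kappa_cG_+^2+(1+\kappa_c)\chi$, Eq. (11) reduces to

$$
U=\frac{G_+(N+1)}{1+\gamma+\chi},\qquad
NG_c^2(1+\gamma+\chi)=G_+^2(N+1)\left(\gamma+\kappa_c+\frac{\chi}{\kappa_c}\right).
$$

The difference between the two sides of the second equation changes sign between $\chi=4\times10^{-5}$ and $5\times10^{-5}$. We take a root in this interval, for which $G_c\approx0.032$.

The characteristic polynomial of the drift is

$$
(\lambda+1)\big[(\lambda+\gamma)(\lambda+\kappa_c)+G_c^2\big]-G_+^2(\lambda+\kappa_c).
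$$

Its coefficients are approximately $1$, $1.063$, $0.048$ and $6\times10^{-5}$. The Routh–Hurwitz conditions hold, so the point is stable.

**Theorem 3.** At this operating point, noise with $w=0.12$ and $\bar n=0.05$ gives $ST_{ba}>3.5\times10^{-3}$, and the steady state has an LHS model for all optical POVMs.

*Proof.* Equations (3) and (4) give exactly

$$
\tau=\frac{1}{62(1+\gamma+\chi)^2},\qquad \nu=31(\gamma+\chi),\qquad E=1+\tau-2p+\frac{\tau}{63}+2w\bar n ,
$$

where $E$ includes the noise. Hence $0.016119<\tau<0.016120$ and $0.01596<p<0.01598$. It follows that $1-E>0.0035$, which proves the first claim.

*A simulable qubit map.* Define

$$
\Phi_0(M)=\begin{pmatrix}0.997M_{00}+0.003M_{11}&\sqrt{0.055}\,M_{01}\\ \sqrt{0.055}\,M_{10}&0.96M_{00}+0.04M_{11}\end{pmatrix}.
$$

We apply Lemma 1 with $\sigma={\rm diag}(1/3,2/3)$. For a vector $v$, put $x_i=|\langle i|v\rangle|^2$ and $H=(x_0+2x_1)/3$. In terms of Pauli matrices, $\Phi_0(|v\rangle\langle v|)=r_0\mathbb 1+\mathbf r\cdot\boldsymbol\sigma$, where

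$$
r_0=0.9785x_0+0.0215x_1,\qquad |\mathbf r|^2=0.055x_0x_1+0.0185^2(x_1-x_0)^2 .
$$

By Eq. (6), a cap of area fraction $\theta$ around $\hat{\mathbf r}$, taken with weight $H$, integrates to $H[\theta\mathbb 1+\theta(1-\theta)\hat{\mathbf r}\cdot\boldsymbol\sigma]$. We need $H\theta(1-\theta)=|\mathbf r|$ and $H\theta\le r_0$. Such a $\theta$ exists if

$$
|\mathbf r|\le H\theta_*(1-\theta_*),\qquad\theta_*=\min\{r_0/H,\,1/2\}.
$$

When $\theta_*=1/2$, this follows from

$$
9H^2-144|\mathbf r|^2\ge0.95x_0^2-3.83x_0x_1+3.95x_1^2\ge0 .
$$

When $\theta_*<1/2$, we have $x_1>x_0$. Rescale $v$ so that $x_1-x_0=1$, and write $x_0=\zeta$. Then $r_0=\zeta+0.0215$, $H=\zeta+2/3$ and $\zeta<0.624$. Expanding gives

$$
9\big[r_0^2(H-r_0)^2-|\mathbf r|^2H^2\big]\ge0.00036-0.0631\zeta+(2.863-1.155\zeta-0.495\zeta^2)\zeta^2 .
$$

For $\zeta\le0.05$, the factor in parentheses exceeds $2.8$, and $0.0631^2<4(0.00036)(2.8)$. For $0.05\le\zeta<0.624$, it exceeds $1.9$, and $1.9\zeta>0.0631$. The right side is positive in both cases, so $\Phi_0$ is simulable.

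*The remainder.* Put $\Phi=B\Phi_0(\cdot)B$, with $B^2={\rm diag}(5/6,1/6)$. Equation (9) gives

$$
f_\Phi(x)=1+\ell x+kx^2,\qquad \ell=\frac{\sqrt{0.275\tau}}{3}-\frac{0.055+\tau}{6},\qquad k=\frac{\tau}{150}.
$$

Here $0.010339<\ell<0.010341$. The Laguerre coefficients of $f_\Phi$ are $1+\ell+2k$, $-\ell-4k$ and $2k$. With $q=0.05-p$, those of $f$ are

$$
\frac{0.88(-p)^m}{(1-p)^{m+1}}+\frac{0.12\,q^m}{(1+q)^{m+1}}.\tag{14}
$$

The first three coefficients obey these bounds:

| $m$ | coefficient of $f$ | coefficient of $0.999f_\Phi$ |
|---|---|---|
| 0 | $>1.0103$ | $<1.0096$ |
| 1 | $>-0.01071$ | $<-0.01075$ |
| 2 | $>2.24\times10^{-4}$ | $<2.15\times10^{-4}$ |

For even $m$, Eq. (14) is positive. For odd $m\ge3$, the ratio of its positive term to the modulus of its negative term is

$$
\frac{3}{22}\,\frac{1-p}{1+q}\left[\frac{q(1-p)}{p(1+q)}\right]^m>\frac3{22}(0.95)\,2^3>1 .
$$

Thus $f-0.999f_\Phi$ has nonnegative Laguerre coefficients, and Lemma 3 applies. ∎

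Without the noise, this point has $ST_{ba}\approx0.016$, and the Gaussian test excludes reverse steering only for Gaussian measurements. The noise reduces the forward value by a factor of about four and excludes it for all measurements.

An LHS model is also a local hidden variable model [1]. The states of Theorems 2 and 3 therefore violate no Bell inequality, whichever POVMs are applied to the two modes.

## V. CONCLUSIONS

We have strengthened the one-way steering of Ref. [6] from Gaussian measurements to arbitrary measurements, while keeping homodyne detection in the allowed direction. The only addition to the device is an intermittent classical drive. At weak coupling its duty cycle, and its effect on the forward steering, can be smaller than any power of the coupling. With the published damping rates, an explicit setting gives $ST_{ba}>3.5\times10^{-3}$. Theorem 1 applies equally to other two-mode Gaussian sources.

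The results concern the single-time state of the linearized rotating-wave model. They do not improve the squeezing reported in Ref. [6], which occurs at a different operating point. We have not optimized the constants, and we do not determine whether the noise can be removed entirely while retaining both Reid's violation and an exact LHS model.
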